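\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Iterated Bing Doubles and Concordance Obstructions of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introBing}{Corollary~\ref{cor:Bing}}
\newtheorem*{introFirst}{Corollary~\ref{cor:first}}
\newtheorem*{introTorsion}{Theorem~\ref{thm:torsion}}
\newtheorem*{introMain}{Theorem~\ref{thm:main}}
\newtheorem*{introCoprime}{Theorem~\ref{thm:coprime}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Qt}{\mathbb{Q}[t^{\pm1}]}
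\newcommand{\Bl}{\mathcal{B}\ell}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
We show that if an iterated Bing double of a knot $K$ is topologically slice, then $K$ passes the Blanchfield form and von Neumann signature tests of Cochran-Orr-Teichner at every order. This extends a first-order theorem of Cochran-Harvey-Leidy, and sharpens it at first order. As an application we find rationally slice knots of order two, arbitrarily deep in the solvable filtration, that have no slice iterated Bing double. The same technique shows that two knots with coprime Alexander polynomials pass all of these tests whenever their connected sum is slice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A link in $S^3$ is \textbf{slice} if its components bound disjoint locally flat disks in $B^4$. The \textbf{Bing double} of a knot $K$ is the $2$-component link obtained from the Borromean rings by replacing a tubular neighborhood of one component with the exterior of $K$. Doubling every component repeatedly gives the $2^n$-component \textbf{iterated Bing double} $BD^n(K)$. These links are slice when $K$ is slice. The converse is a well-known open problem, and so one asks which of the known properties of slice knots $K$ must have if $BD^n(K)$ is slice.

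Harvey \cite{Ha}, and independently Teichner, showed that the integral $\rho_0(K)$ of the signature function of $K$ must vanish, and Cha showed that the signature function itself must vanish \cite{Cha}. Following work of Cimasoni \cite{Ci}, it was proved that $K$ must be algebraically slice, by Cha-Livingston-Ruberman for $n=1$ \cite{CLR} and by Cha-Kim for all $n$ \cite{CK}. The covering arguments of these papers, as refined by Van Cott \cite{VC}, also show that $K\#K^r$ is slice in a $\Z_{(2)}$-homology ball, where $K^r$ is the reverse of $K$.

Cochran-Harvey-Leidy obtained a metabelian condition on $K$ itself. Let $M_K$ be the zero surgery on $K$ and let $\A_0(K)$ be the rational Alexander module. Each submodule $P\subset\A_0(K)$ determines a metabelian quotient $\phi_P$ of $\pi_1(M_K)$. The von Neumann invariants $\rho(M_K,\phi_P)$ with $P\subset P^\perp$ are the \textbf{first-order signatures} of $K$. Their theorem is that if $BD^n(K)$ is rationally $(n+1.5)$-solvable, then one of the first-order signatures of $K$ vanishes \cite[Theorem 4.7]{CHL}. At higher orders, particular families of knots were treated in \cite{CHL} and \cite{CK}.

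A slice knot satisfies much more. By Cochran-Orr-Teichner \cite[Theorem 4.6]{COT}, its Alexander module has a Lagrangian $P=P^\perp$. Each representation arising from $P$ has vanishing $\rho$-invariant, and its higher-order Alexander module again has a Lagrangian, and so on indefinitely. We call a knot \textbf{$(h)$-unobstructed} if this process can be carried out up to height $h$. Definition~\ref{defn:unobstructed} makes this precise. It includes both the localized modules of \cite{COT} and the unlocalized modules of \cite{CHL}. Every $(h)$-solvable knot is $(h)$-unobstructed. We show that Bing doubling conceals none of these obstructions. In the statements below, $n\geq1$ is an integer and $h\in\{1,1.5,2,\dots\}$.

\begin{introBing}
Let $K$ be any knot. If $BD^n(K)$ is $(n+h)$-solvable, then $K$ is $(h)$-unobstructed. In particular, if some iterated Bing double of $K$ is slice, then $K$ is $(h)$-unobstructed for every $h$.
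\end{introBing}

The case $h=1$ contains the theorem of Cha-Kim. The case $h=1.5$ replaces the condition $P\subset P^\perp$ of \cite{CHL}, which allows $P=0$, by $P=P^\perp$.

\begin{introFirst}
If $BD^n(K)$ is $(n+1.5)$-solvable, then $\A_0(K)$ has a submodule $P=P^\perp$ such that $\rho(M_K,\phi_Q)=0$ for every submodule $Q\supset P$.
\end{introFirst}

Amphichiral knots illustrate the gain, since for them the first-order signature with $P=0$ always vanishes. In Example~\ref{ex:mirror} we give algebraically slice amphichiral knots $K$, with $K\#K^r$ slice, none of whose iterated Bing doubles is slice. At higher orders we obtain the following, using the knots of \cite{CHL3}. The proof also shows that for integers $h\geq 2$ the height in the conclusion of Corollary~\ref{cor:Bing} cannot be raised.

\begin{introTorsion}
For each integer $h\geq2$ there is an $(h)$-solvable knot $K$, of concordance order two and slice in a rational homology ball, such that for every $n$ the link $BD^n(K)$ is $(n+h)$-solvable but not $(n+h+0.5)$-solvable.
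\end{introTorsion}

Bing doubling is an instance of \textbf{infection}. Given a link $T$ and an unknotted circle $\alpha$ in its complement, let $T(\alpha,K)$ be the result of replacing a tubular neighborhood of $\alpha$ by the exterior of $K$, with meridians and longitudes interchanged. Our main theorem applies to every homotopically essential, null-homologous $\alpha$ in the complement of a trivial link. As usual in rational concordance, the rational version allows the meridian of $K$ to be sent to $t^c$ instead of $t$. The integer $c$ is called the \emph{complexity}.

\begin{introMain}
Let $T$ be a trivial link, let $F=\pi_1(S^3-T)$, and let $\alpha$ be an unknotted circle representing an element of $F^{(n)}-F^{(n+1)}$. Let $K$ be any knot.
\begin{enumerate}
\item If $T(\alpha,K)$ is rationally $(n+h)$-solvable, then $K$ is $(h)$-unobstructed with some complexity.
\item If $T(\alpha,K)$ is $(n+h)$-solvable and $\alpha$ is primitive in the free abelian group $F^{(n)}/F^{(n+1)}$, then $K$ is $(h)$-unobstructed.
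\end{enumerate}
\end{introMain}

Theorems 4.7 and 4.10 of \cite{CHL} follow from the case $h=1.5$ of part (1). We do not prove that $K$ is slice or $(h)$-solvable, and we do not treat representations to groups with torsion, such as those of Casson-Gordon.

The new technique concerns a $4$-manifold whose boundary consists of $M_K$ and other zero surgeries. Suppose that the kernel of the inclusion-induced map on \emph{classical} Alexander modules splits into a part in $M_K$ and a part in the other components. By attaching further copies of the $4$-manifold, with abelian coefficient systems, we force the same splitting at every higher order. This also bears on the conjecture that if $K\#J$ is slice and the Alexander polynomials are coprime, then $K$ and $J$ are slice.

\begin{introCoprime}
Suppose $K$ and $J$ have coprime Alexander polynomials. If $K\#J$ is $(h)$-solvable, then $K$ and $J$ are $(h)$-unobstructed.
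\end{introCoprime}

Results of this kind are due to Levine for algebraic concordance \cite{Le} and to S.-G.~Kim and T.~Kim at first order \cite{KK1}. At higher orders they were known under a splitting hypothesis on the higher-order Blanchfield forms \cite{KK2}. The closest result is that of M.~H.~Kim, S.-G.~Kim and T.~Kim \cite{KKK}, who obtain the vanishing of the $\rho$-invariants of order $k$ under the additional assumption that both knots are $(k)$-solvable. Theorem~\ref{thm:coprime} needs neither assumption.

\section{Higher-Order Signatures and Blanchfield Forms}\label{sec:forms}

In this section we fix notation and define the obstructions. Manifolds are compact, oriented and topological. If $\G$ is a poly-(torsion-free abelian) group, or \textbf{PTFA group}, then its group ring over any field is an Ore domain. We write $\K$ for the quotient field of $\Q\G$. We need the following standard consequence of a theorem of Strebel.

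\begin{lem}\label{lem:Strebel}
Let $\Bbbk$ be a field, $\G$ a PTFA group, and $e:\G\to\Z=\langle t\rangle$ a homomorphism, possibly trivial. The rank of a matrix over $\Bbbk\G$, computed over the quotient field, is at least the rank of its image over $\Bbbk(t)$.
\end{lem}

\begin{proof}
The group $\ker e$ is PTFA. By \cite[Section 1]{Str}, a map of free $\Bbbk[\ker e]$-modules is therefore injective if it becomes injective after augmentation. Apply this to a largest square submatrix whose image is nonsingular.
\end{proof}

An \textbf{admissible system} on a connected space is a homomorphism $\phi$ from its fundamental group to a PTFA group $\G$, together with a homomorphism $e:\G\to\Z$ such that $e\phi$ is nontrivial. For an admissible system on $M_K$, Lemma~\ref{lem:Strebel} gives $H_*(M_K;\K)=0$. Hence, if $X$ is a connected $4$-manifold whose boundary is a nonempty union of zero surgeries on knots, and a system on $X$ is admissible on each of them, then duality gives
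\begin{equation}\label{eq:euler}
\dim H_2(X;\K)=\chi(X)+2\dim H_1(X;\K).
\end{equation}

We use these properties of the von Neumann invariant $\rho(M,\phi)$ of a closed $3$-manifold (see \cite[Section 5]{COT} and \cite[Section 2]{CHL}).
\begin{itemize}
\item It depends only on $M$ and $\ker\phi$. It equals $\rho_0(K)$ for the abelianization of $\pi_1(M_K)$.
\item If $(M,\phi)=\partial(X,\psi)$ then $\rho(M,\phi)=\sigma^{(2)}(X,\psi)-\sigma(X)$. For PTFA systems, $\sigma^{(2)}(X,\psi)=0$ if the intersection form on $H_2(X;\K)$ is nonsingular and vanishes on a half-dimensional subspace.
\item (Cheeger-Gromov \cite{CG}) There is a constant $C_M$ such that $|\rho(M,\phi)|<C_M$ for all $\phi$.
\end{itemize}

By a \textbf{localization} of $\Q\G$ we mean a ring $\Q\G\subset\R\subset\K$ obtained by inverting an Ore set that is closed under the involution. Suppose $M$ is a closed $3$-manifold, possibly disconnected, with $H_*(M;\K)=0$. Poincar\'e duality and the inverse of the Bockstein give an isomorphism
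$$
\Theta:H_1(M;\R)\cong H^2(M;\R)\cong H^1(M;\K/\R).
$$
The \textbf{Blanchfield form} is $\Bl(x,y)=\langle\Theta x,y\rangle\in\K/\R$.

\begin{defn}\label{defn:Lagrangian}
A submodule $P\subset H_1(M;\Q\G)$ is a \textbf{Lagrangian} if $P\subset P^\perp$ and, for every localization $\R$ that is a principal ideal domain, $P\otimes\R=(P\otimes\R)^\perp$ in $H_1(M;\R)$.
\end{defn}

For $\G=\Z$ this says that $P=P^\perp$. It is immediate from the definition that if $P\oplus P'$ is a Lagrangian for $M\sqcup M'$, where $P$ lies in the homology of $M$ and $P'$ in that of $M'$, then $P$ is a Lagrangian for $M$.

Now let $\phi:\pi_1(Y)\to\G$ be admissible and let $I$ be an injective $\Q\G$-module. The lifts of $\phi$ to $I\rtimes\G$, up to conjugation by $I$, are classified by
$$
H^1(Y;I)\cong\Hom_{\Q\G}(H_1(Y;\Q\G),I),
$$
and this classification is natural in $Y$. We write $\phi_f:\pi_1(Y)\to I\rtimes\G$ for a lift corresponding to $f$. It is again admissible. On $\ker\phi$ it is the composition of $\ker\phi\to H_1(Y;\Q\G)$ with $f$.

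\begin{defn}\label{defn:unobstructed}
Let $h\in\{0,0.5,1,\dots\}$. An admissible system $\phi:\pi_1(M_K)\to\G$ is \textbf{$(h)$-unobstructed} if the following hold.
\begin{enumerate}
\item If $h\geq0.5$, then $\rho(M_K,\phi)=0$.
\item If $h\geq1$, then there is a Lagrangian $P\subset H_1(M_K;\Q\G)$ such that $\phi_f$ is $(h-1)$-unobstructed for every homomorphism $f$ from $H_1(M_K;\Q\G)$ to an injective module with $f(P)=0$.
\end{enumerate}
A knot $K$ is \textbf{$(h)$-unobstructed with complexity $c\geq 1$} if the system $\pi_1(M_K)\to\Z$ sending the meridian to $t^c$ is $(h)$-unobstructed. When no complexity is mentioned we mean $c=1$.
\end{defn}

\begin{ex}\label{ex:COT}
In \cite[Theorem 4.6]{COT} one starts with $\G_0=\Z$. One obtains a principal ideal domain $\R_i$ from $\Q\G_i$ by inverting the nonzero elements of $\Q[\G_i^{(1)}]$, and one sets $\G_{i+1}=(\K_i/\R_i)\rtimes\G_i$. The module $I=\K_i/\R_i$ is injective over $\R_i$, and hence over $\Q\G_i$ by flatness. If $P$ is a Lagrangian and $x\in P\otimes\R_i$, then $f=\Bl(x,-)$ kills $P$, and $\phi_f$ is the representation that \cite{COT} associates to $x$. So an $(h)$-unobstructed knot has the self-annihilating submodules and the vanishing $\rho$-invariants which that theorem provides for $(h)$-solvable knots.
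\end{ex}

\begin{ex}\label{ex:firstorder}
Suppose $K$ is $(1.5)$-unobstructed with complexity $c$. The relevant module is $\A=\A_0(K)\otimes\Qt$, where the tensor product is formed using $t\mapsto t^c$. It contains $\A_0(K)$. Let $P$ be the given Lagrangian, let $Q\supset P$ be a submodule, and let $f$ be the map from $\A$ to the injective hull of $\A/Q$. The kernel of $\phi_f$ consists of those elements of the commutator subgroup whose classes lie in $Q\cap\A_0(K)$. By definition this is the kernel of $\phi_{Q\cap\A_0(K)}$, so
$$
\rho(M_K,\phi_{Q\cap\A_0(K)})=0.
$$
The classical Blanchfield form vanishes on $P\cap\A_0(K)$. In particular one of the first-order signatures of $K$ is zero.
\end{ex}

\section{Split Bordisms and How to Use Them}\label{sec:split}

From now on $h\geq1$. We use a variant of the rational bordisms of \cite[Section 5]{CHL2}. It involves an \emph{$(h)$-family of size $g$}, which is a collection of $2g$ second homology classes as in the definition of $(h)$-solvability. This notion is reviewed in Section~\ref{sec:filtration}. A reader concerned only with slice links may take $g=0$ throughout.

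\begin{defn}\label{defn:bordism}
An \textbf{$(h)$-bordism} is a connected $4$-manifold $X$ with nonempty boundary, together with a homomorphism $\eps:\pi_1(X)\to\Z$, such that
\begin{enumerate}
\item each component of $\partial X$ is $\pm M_J$ for some knot $J$, and $\eps$ is nontrivial on it;
\item for some $g$, there is an $(h)$-family of size $g$ in $X$, and $\dim H_2(X;\Q(t))\leq2g$.
\end{enumerate}
\end{defn}

These conditions are preserved if we reverse the orientation or multiply $\eps$ by a nonzero integer. They are also preserved if we glue two $(h)$-bordisms along one boundary component on which the homomorphisms agree, provided some boundary remains. This follows from Lemma~\ref{lem:families}(1) and the vanishing of $H_*(M_J;\Q(t))$. The next result is proved in Section~\ref{sec:filtration}.

\begin{prop}\label{prop:duality}
Let $(X,\eps)$ be an $(h)$-bordism and let $\psi:\pi_1(X)\to\G$ be an admissible system with $e\psi=\eps$.
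\begin{enumerate}
\item If $\G^{(\lceil h\rceil)}=1$, then $\rho(\partial X,\psi)=\rho(\partial X,\eps)$.
\item If $\G^{(\lfloor h\rfloor)}=1$, then the kernel of $H_1(\partial X;\Q\G)\to H_1(X;\Q\G)$ is a Lagrangian.
\end{enumerate}
\end{prop}

Both conclusions concern the whole boundary. The following condition will allow us to isolate a single component.

\begin{defn}\label{defn:split}
A \textbf{split $(h)$-bordism for $K$ of complexity $c$} is an $(h)$-bordism $(X,\eps)$ with $\partial X=M_K\sqcup\partial'X$, such that $\eps$ takes the value $c>0$ on the meridian of $K$, and the kernel of
$$
H_1(M_K;\Qt)\oplus H_1(\partial'X;\Qt)\to H_1(X;\Qt)
$$
is the sum of its intersections with the two summands. We call $M_K$ the \textbf{root}, and the components of $\partial'X$ the \textbf{leaves}.
\end{defn}

The condition on the kernel holds automatically if the two summands are annihilated by coprime polynomials.

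\begin{thm}\label{thm:split}
Let $\mathcal J$ be a set of knots and let $c\geq1$. Suppose that each $J\in\mathcal J$ has a split $(h)$-bordism $(X_J,\eps_J)$ of complexity $c$, each of whose leaves is $\pm M_{J'}$ for some $J'\in\mathcal J$. Then every $K\in\mathcal J$ is $(h)$-unobstructed with complexity $c^{\lfloor h\rfloor}$.
\end{thm}

We first give the application to connected sums.

\begin{thm}\label{thm:coprime}
Suppose $K$ and $J$ have coprime Alexander polynomials. If $K\#J$ is $(h)$-solvable, then $K$ and $J$ are $(h)$-unobstructed.
\end{thm}

\begin{proof}
Let $V$ be an $(h)$-solution for $M_{K\#J}$. Join $M_K\times[0,1]$ to $M_J\times[0,1]$ along tubular neighborhoods of meridians, to obtain the standard cobordism $C$ from $M_K\sqcup M_J$ to $M_{K\#J}$. Let $X=V\cup C$. Then $H_1(X)\cong\Z$, and both meridians represent the same generator. Since $H_*(C;\Q(t))=0$,
$$
\dim H_2(X;\Q(t))=\dim H_2(V;\Q(t))\leq b_2(V).
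$$
So $X$ is an $(h)$-bordism. By coprimality it is split, of complexity $1$, with either boundary component as the root. Apply Theorem~\ref{thm:split} to $\mathcal J=\{K,J\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $k=\lfloor h\rfloor$. For $0\leq i\leq k$, call an admissible system $\phi:\pi_1(M_K)\to\G$ \emph{$i$-good} if $\G^{(i+1)}=1$ and $\phi$ extends to $\psi:\pi_1(Y)\to\G$, where
\begin{itemize}
\item $(Y,e\psi)$ is an $(h)$-bordism with $\partial Y=M_K\sqcup\partial'Y$;
\item each component of $\partial'Y$ is $\pm M_J$ with $J\in\mathcal J$, and on it $\psi$ factors through $H_1(M_J)$ and sends the meridian to a $c^{k-i}$-th power in $\G$.
\end{itemize}
The system $\pi_1(M_K)\to\Z$ sending the meridian to $t^{c^k}$ is $0$-good, with $Y=M_K\times[0,1]$. We prove two claims. By downward induction on $i$ they imply that every $i$-good system is $(h-i)$-unobstructed, which proves the theorem.

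\medskip
\noindent\emph{Claim 1. If $\phi$ is $i$-good and $i<k$, then there is a Lagrangian $P$ such that $\phi_f$ is $(i+1)$-good whenever $f(P)=0$.}

Consider a component $\pm M_J$ of $\partial'Y$. We may write the image of its meridian as $\gamma^c$, where $\gamma$ is a $c^{k-i-1}$-th power. Note that $e(\gamma)\neq0$. Attach a copy of $\mp X_J$ along its root, and extend $\psi$ over this copy by $x\mapsto\gamma^{\eps_J(x)}$. Do this for every component of $\partial'Y$. Let $Z$ be the disjoint union of the attached copies, and let $Y^+=Y\cup Z$. Then $(Y^+,e\psi)$ is an $(h)$-bordism. Its boundary is $M_K\sqcup\partial'Y^+$, where $\partial'Y^+$ consists of the leaves of $Z$. On each of these, $\psi$ is abelian and sends the meridian to a $c^{k-i-1}$-th power.

For the rest of this claim homology has coefficients in $\Q\G$. The homology of an attached copy of $X_J$, and that of its boundary, is obtained from homology with $\Qt$ coefficients by extending scalars along $t\mapsto\gamma$. This operation is exact, because $\Q\G$ is free over $\Q[\gamma^{\pm1}]$. Since each $X_J$ is split, it follows that
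\begin{equation}\label{eq:Zsplits}
\begin{gathered}
\text{if $(y,z)\in H_1(\partial'Y)\oplus H_1(\partial'Y^+)$ vanishes in $H_1(Z)$,}\\
\text{then $z$ vanishes in $H_1(Z)$.}
\end{gathered}
\end{equation}
Let $\mathcal L$ be the kernel of $H_1(M_K)\oplus H_1(\partial'Y^+)\to H_1(Y^+)$, and let $(x,z)\in\mathcal L$. By exactness of the Mayer-Vietoris sequence
$$
H_1(\partial'Y)\to H_1(Y)\oplus H_1(Z)\to H_1(Y^+),
$$
there is a class $y\in H_1(\partial'Y)$ that equals $x$ in $H_1(Y)$ and equals $-z$ in $H_1(Z)$. By \eqref{eq:Zsplits}, $z$ vanishes in $H_1(Z)$. Thus $(0,z)\in\mathcal L$, and so $(x,0)\in\mathcal L$. We conclude that $\mathcal L=P\oplus P'$ with $P\subset H_1(M_K)$ and $P'\subset H_1(\partial'Y^+)$. Since $\G^{(k)}=1$, Proposition~\ref{prop:duality}(2) shows that $\mathcal L$ is a Lagrangian. Hence so is $P$.

Now suppose $I$ is injective and $f:H_1(M_K)\to I$ kills $P$. Then $f\oplus0$ kills $\mathcal L$, so it extends to a homomorphism $f^+:H_1(Y^+)\to I$. After a conjugation, the lift $\psi_{f^+}:\pi_1(Y^+)\to I\rtimes\G$ restricts to $\phi_f$ on $M_K$. On each component of $\partial'Y^+$ it corresponds to the zero homomorphism, so there it is conjugate to the composition of $\psi$ with $\G\subset I\rtimes\G$. Finally $(I\rtimes\G)^{(i+2)}=1$. So $\phi_f$ is $(i+1)$-good.

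\medskip
\noindent\emph{Claim 2. If $\phi$ is $i$-good and $i<h$, then $\rho(M_K,\phi)=0$.}

We have $\G^{(\lceil h\rceil)}=1$, so Proposition~\ref{prop:duality}(1) applies to $Y$. On each component of $\partial'Y$, the systems $\psi$ and $e\psi$ have the same kernel and hence the same $\rho$-invariant. Therefore $\rho(M_K,\phi)=\rho(M_K,e\phi)=\rho_0(K)$.

By Claim 1 with $i=0$, the Blanchfield form of $K$ has a Lagrangian after the substitution $t\mapsto t^{c^k}$. This is the Blanchfield form of the $(c^k,1)$-cable of $K$ \cite{LM}. So the signature function of the cable, which is $\sigma_K(\omega^{c^k})$ \cite{Lit}, vanishes almost everywhere. Thus $\rho_0(K)=0$.
\end{proof}

\section{Iterated Bing doubles and $L^{(2)}$-signatures of all orders}\label{sec:main}

In this section we construct a split bordism for $K$ from a solution for an infected link.

\begin{thm}\label{thm:main}
Let $T$ be a trivial link, let $F=\pi_1(S^3-T)$, and let $\alpha$ be an unknotted circle representing an element of $F^{(n)}-F^{(n+1)}$, where $n\geq 1$. Let $K$ be any knot.
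\begin{enumerate}
\item If $T(\alpha,K)$ is rationally $(n+h)$-solvable, then $K$ is $(h)$-unobstructed with some complexity.
\item If $T(\alpha,K)$ is $(n+h)$-solvable and $\alpha$ is primitive in the free abelian group $F^{(n)}/F^{(n+1)}$, then $K$ is $(h)$-unobstructed.
\end{enumerate}
\end{thm}

We deduce the corollaries first. Recall that $F^{(i)}/F^{(i+1)}$ is the group of $1$-cycles in the $F/F^{(i)}$-cover of a wedge of circles, and that the coordinates of the cycle of $w\in F^{(i)}$ are its Fox derivatives. Hence the class of $w$ is divisible by a prime $p$ if and only if all of its Fox derivatives vanish in $\F_p[F/F^{(i)}]$.

\begin{cor}\label{cor:Bing}
Let $K$ be any knot. If $BD^n(K)$ is $(n+h)$-solvable, then $K$ is $(h)$-unobstructed. In particular, if some iterated Bing double of $K$ is slice, then $K$ is $(h)$-unobstructed for every $h$.
\end{cor}

\begin{proof}
We have $BD^n(K)=T(\alpha_n,K)$, where $T$ is the trivial link with $2^n$ components. In a suitable basis of $F$, $\alpha_0=x_1$ and $\alpha_n=[u,v]$, where $u$ and $v$ are copies of $\alpha_{n-1}$ in the first and second halves of the basis (see the proof of \cite[Theorem 4.7]{CHL}). It suffices to show that $\partial\alpha_n/\partial x_1\neq0$ in $\F_p[F/F^{(n)}]$ for every prime $p$. This is clear for $n=0$. In general
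$$
\partial\alpha_n/\partial x_1=(1-uvu^{-1})\,\partial u/\partial x_1 .
$$
By induction the second factor is nonzero and $v\notin F^{(n)}$, so the first factor is nonzero too. The ring $\F_p[F/F^{(n)}]$ is a domain, so the product is nonzero.
\end{proof}

\begin{cor}\label{cor:first}
If $BD^n(K)$ is $(n+1.5)$-solvable, then $\A_0(K)$ has a submodule $P=P^\perp$ such that $\rho(M_K,\phi_Q)=0$ for every submodule $Q\supset P$.
\end{cor}

\begin{proof}
Combine Corollary~\ref{cor:Bing} with Example~\ref{ex:firstorder} for $c=1$.
\end{proof}

The proof of Theorem~\ref{thm:main} begins with a $4$-manifold from \cite{CHL}. The idea of passing to a tower of finite covers in which $\alpha$ becomes homologically essential comes from \cite{Cha,CLR,CK}. The idea of separating Alexander modules by means of different winding numbers comes from \cite{CLR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
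Let $m$ be the number of components of $L=T(\alpha,K)$. Let $V$ be a rational $(n+h)$-solution for $M_L$, with $b_2(V)=2g$. In case (2) take $V$ to be an $(n+h)$-solution. Let $E$ be the cobordism from $M_T\sqcup M_K$ to $M_L$ formed by joining $M_T\times[0,1]$ to $M_K\times[0,1]$, identifying a neighborhood of $\alpha$ with the surgery solid torus of $M_K$. The inclusions of $M_T$ and $M_L$ in $E$ induce isomorphisms on $H_1$, and the meridian of $K$ is isotopic to $\alpha$ in $E$ \cite[Lemma 2.6]{CHL}. Cap off $M_L$ and $M_T$ to obtain
$$
W=V\cup E\cup\natural_m(S^1\times B^3),
$$
oriented so that $\partial W=M_K$. Write $\pi=\pi_1(W)$. Then:
\begin{itemize}
\item $F=\pi_1(M_T)\to\pi$ induces an isomorphism on $H_1(-;\Q)$, and in case (2) on $H_1(-;\Z)$;
\item $W$ contains an $(n+h)$-family of size $g$;
\item $\chi(W)=(1-m+2g)+0+(1-m)=2-2m+2g$;
\item $\pi_1(M_K)$ maps into $\pi^{(n)}$, since it is normally generated by the meridian.
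\end{itemize}

Let $N$ run through the sequence $1!,2!,3!,\dots$. Define $\pi_{0,N}=\pi$ and
$$
H_{i,N}=H_1(\pi_{i,N};\Z)/\text{torsion},\qquad
\pi_{i+1,N}=\ker(\pi_{i,N}\to H_{i,N}/NH_{i,N}).
$$
The subgroup $\pi_{i,N}$ is characteristic and of finite index in $\pi$. It contains $\pi^{(i)}$ and decreases as $N$ increases. Let $X_{i,N}\to W$ be the corresponding cover, with deck group $G_{i,N}$. For $i\leq n$, its boundary consists of $|G_{i,N}|$ copies of $M_K$, and by Lemma~\ref{lem:families}(2) it contains an $(h)$-family of size $g|G_{i,N}|$.

We will show that $X_{n,N}$ is a split bordism for large $N$ and suitable $\eps$. This requires three lemmas, whose proofs occupy the rest of the section.

\begin{lem}\label{lem:generic}
For each $N$ there is a finite set $\Sigma\subset H_{n,N}-\{0\}$ such that, for every $\eps:H_{n,N}\to\Z$ that is nonzero on each element of $\Sigma$,
$$
\dim H_1(X_{n,N};\Q(t))\leq(m-1)|G_{n,N}|.
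$$
\end{lem}

\begin{lem}\label{lem:independent}
Let $0\leq i\leq n$ and $w\in F^{(i)}$. Let $p$ be a prime such that $H_1(F;\F_p)\to H_1(W;\F_p)$ is onto and $p$ does not divide the class of $w$ in $F^{(i)}/F^{(i+1)}$. Then the $G_{i,N}$-translates of the class of $w$ span a subspace of $H_{i,N}\otimes\F_p$ of dimension $(1-o(1))|G_{i,N}|$ as $N\to\infty$.
\end{lem}

\begin{lem}\label{lem:winding}
Let $H$ be a finitely generated free abelian group and let $\Sigma\subset H-\{0\}$ be finite. Let $\{a_s\}_{s\in G}$ be a nonempty finite family of nonzero elements of $H$, no two of them proportional over $\Q$. Let $\Delta\in\Z[t^{\pm1}]$ satisfy $\Delta(1)=\pm1$.
\begin{enumerate}
\item There are $s_0\in G$ and $\eps:H\to\Z$, nonzero on each element of $\Sigma$, such that $c=\eps(a_{s_0})$ is positive and $\Delta(t^c)$ is coprime to $\Delta(t^{\eps(a_s)})$ for all $s\neq s_0$.
\item Let $q$ be the least common multiple of the orders of the roots of unity that are roots of $\Delta$, and let $p_1,\dots,p_r$ be the primes dividing $q$. Suppose that every $a_s$ is primitive and that, for each $j$, the $a_s$ span a subspace of $H\otimes\F_{p_j}$ of dimension greater than $(1-1/r)|G|$. Then one can take $c=1$.
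\end{enumerate}
\end{lem}

Granting these, abbreviate $X_{n,N}$, $G_{n,N}$ and $H_{n,N}$ to $X$, $G$ and $H$. The meridians of the boundary components of $X$ represent the translates $a_s\in H$, $s\in G$, of the class $a_1$ of $\alpha$. Lemma~\ref{lem:independent} applies to $\alpha$ and any sufficiently large prime. So for large $N$ the $a_s$ span a subspace of $H\otimes\Q$ of dimension greater than $|G|/2$. In particular they are nonzero. No two are proportional, since otherwise the line $\Q a_1$ would have a nontrivial stabilizer in $G$, and so at most $|G|/2$ translates.

In case (2), Lemma~\ref{lem:independent} applies to $\alpha$ and every prime. So the dimension hypothesis of Lemma~\ref{lem:winding}(2), for $\Delta=\Delta_K$, holds for large $N$. To check primitivity, fix $N_0$ for which $a_1\neq0$, and let $d$ be the divisibility of $a_1$ in $H_{n,N_0}$. For $N\geq N_0$ the map $H_{n,N}\to H_{n,N_0}$ shows that the divisibility of $a_1$ divides $d$. For large $N$ it is also prime to $d$, by Lemma~\ref{lem:independent} applied to the prime factors of $d$. So $a_1$ and its translates are primitive.

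Fix such a large $N$. Enlarge the set $\Sigma$ of Lemma~\ref{lem:generic} to contain all the $a_s$, and choose $s_0$ and $\eps$ by Lemma~\ref{lem:winding} with $\Delta=\Delta_K$. By \eqref{eq:euler},
$$
\dim H_2(X;\Q(t))\leq(2-2m+2g)|G|+2(m-1)|G|=2g|G|.
$$
Hence $(X,\eps)$ is an $(h)$-bordism. The module $H_1(-;\Qt)$ of the boundary component indexed by $s$ is annihilated by $\Delta_K(t^{\eps(a_s)})$. So $X$ is a split $(h)$-bordism for $K$, rooted at the component $s_0$, and in case (2) it has complexity $1$. Theorem~\ref{thm:split} with $\mathcal J=\{K\}$ finishes the proof.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Let $\beta_i$ be the dimension of the first homology of $X_{i,N}$ with coefficients in the quotient field of $\Q[H_{i,N}]$. Ranks of matrices can only drop under specialization. So the corresponding dimension for any homomorphism from $H_{i,N}$ to a free abelian group is at least $\beta_i$. Equality holds for $\eps:H_{i,N}\to\Z$ provided that $\eps$ is injective on the support of a largest nonzero minor of each cellular boundary map. This condition says that $\eps$ is nonzero on finitely many nonzero elements. It therefore suffices to prove that $\beta_i\leq(m-1)|G_{i,N}|$.

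For $i=0$, replace $W$ by a finite complex with one vertex. On passing from rational to twisted coefficients, the rank of $\partial_1$ rises from $0$ to $1$ and the rank of $\partial_2$ does not drop. So $\beta_0\leq m-1$. For the inductive step, the $H_{i,N}$-cover of $X_{i,N}$ is also a cover of $X_{i+1,N}$, with free abelian deck group $NH_{i,N}$. The rank of its first homology over $\Q[NH_{i,N}]$ is $[H_{i,N}:NH_{i,N}]\,\beta_i$. Hence $\beta_{i+1}\leq[\pi_{i,N}:\pi_{i+1,N}]\,\beta_i$.
\end{proof}

For the next proof we use the following case of the approximation theorem of Linnell-L\"uck-Sauer \cite[Theorem 0.2]{LLS}. \emph{Let $\Lambda$ be a PTFA group, and let $G$ run through the quotients of $\Lambda$ by a descending chain of finite-index normal subgroups with trivial intersection. If $A$ is a finitely presented torsion $\F_p\Lambda$-module, then}
\begin{equation}\label{eq:LLS}
\dim_{\F_p}(A\otimes_{\F_p\Lambda}\F_pG)=o(|G|).
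\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:independent}]
We use induction on $i$. For $i=0$ the deck group is trivial. The map $H_1(F;\F_p)\to H_{0,N}\otimes\F_p$ is a surjection between spaces of dimension $m$, so it is an isomorphism and the claim holds.

Let $i\geq1$. Put $\pi_{j,\infty}=\bigcap_N\pi_{j,N}$ and $\Lambda=\pi/\pi_{i,\infty}$. The class in $H_{j,N}$ of an element of $\pi_{j+1,\infty}$ is divisible by every $N'\geq N$ in our sequence, because this is so in $H_{j,N'}$. Hence this class is zero. It follows that
\begin{equation}\label{eq:limit}
\pi_{j+1,\infty}=\ker\Big(\pi_{j,\infty}\to\prod_NH_{j,N}\Big),
\end{equation}
and so $\Lambda$ is PTFA. Moreover $F/F^{(i)}\to\Lambda$ is injective. Indeed, if $w'\in F^{(j)}-F^{(j+1)}$ with $j<i$, then the inductive hypothesis, for a large prime, shows that $w'$ is nonzero in some $H_{j,N}$. By \eqref{eq:limit}, $w'$ does not map into $\pi_{j+1,\infty}$.

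Write $X$, $G$, $H$ for $X_{i,N}$, $G_{i,N}$, $H_{i,N}$. Up to homotopy we may assume that $W$ is a finite complex with one vertex, containing a wedge $B$ of $m$ circles that realizes $F\to\pi$. Let $\tilde B$ be the preimage of $B$ in $X$. We make four estimates.

\smallskip
(a) \emph{The lifts of $w$ span a subspace of $H_1(\tilde B;\F_p)$ of dimension $|G|-o(|G|)$.} Some Fox derivative $u$ of $w$ is nonzero in $\F_p[F/F^{(i)}]\subset\F_p\Lambda$. The corresponding coordinate of $C_1(\tilde B;\F_p)=(\F_pG)^m$ maps the span of the lifts onto the one-sided ideal generated by $u$. Apply \eqref{eq:LLS} to the cyclic module with the single relation $u$.

\smallskip
(b) \emph{The cokernel of $H_1(\tilde B;\F_p)\to H\otimes\F_p$ has dimension $o(|G|)$.} The module $A=H_1(W,B;\F_p\Lambda)$ is presented by the relative boundary map $\partial_2$. Since $H_1(W,B;\F_p)=0$, Lemma~\ref{lem:Strebel} shows that $A$ is torsion. By \eqref{eq:LLS}, $H_1(X,\tilde B;\F_p)=A\otimes\F_pG$ has dimension $o(|G|)$. Finally $H\otimes\F_p$ is a quotient of $H_1(X;\F_p)$.

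\smallskip
(c) \emph{We have $\dim H_1(\tilde B;\F_p)=(m-1)|G|+o(|G|)$.} The Euler characteristic of $\tilde B$ is $(1-m)|G|$. Its number of components is $|G|$ divided by the order of the image of $F$ in $G$. This order tends to infinity, because $F$ has infinite image in $\Lambda$.

\smallskip
(d) \emph{The rank of $H$ is greater than $(m-1)|G|$.} Let $\kappa$ be the rank of the rational intersection form of $X$. Every boundary component of $X$ has first Betti number $1$, so duality and the exact sequence of $(X,\partial X)$ give $b_2(X)-b_3(X)=\kappa+1-b_1(X)$. Thus $\chi(X)=2-2b_1(X)+\kappa$. The $(h)$-family in $X$ shows that $\kappa\geq2g|G|$. Since $\chi(X)=(2-2m+2g)|G|$, we obtain $b_1(X)-1\geq(m-1)|G|$.

\smallskip
By (b), (c) and (d), the kernel of $H_1(\tilde B;\F_p)\to H\otimes\F_p$ has dimension $o(|G|)$. Together with (a), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:winding}]
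In both parts let $q$ be as in (2), with $q=1$ if no root of $\Delta$ is a root of unity. We first show that it is enough to find $s_0$ and $\eps_0:H\to\Z$, with $c=\eps_0(a_{s_0})>0$, such that
\begin{equation}\label{eq:cyclotomic}
\begin{gathered}
\text{for $s\neq s_0$, no root of unity is a root of}\\
\text{both $\Delta(t^c)$ and $\Delta(t^{\eps_0(a_s)})$.}
\end{gathered}
\end{equation}
Given these, choose $\nu:H\to\Z$ that vanishes on $a_{s_0}$ but on no other $a_s$, and on no element of $\Sigma$ outside $\Q a_{s_0}$. Put $\eps=\eps_0+lcq\nu$ for a large integer $l$. Then $\eps(a_{s_0})=c$, and $\eps$ is nonzero on each element of $\Sigma$. A root of unity $\zeta$ with $\Delta(\zeta^c)=0$ satisfies $\zeta^{cq}=1$, so \eqref{eq:cyclotomic} holds for $\eps$. If $z$ is one of the finitely many other roots of $\Delta(t^c)$, then only finitely many powers of $z$ are roots of $\Delta$. For $s\neq s_0$ we have $|\eps(a_s)|\to\infty$ as $l\to\infty$, so $z$ is not a root of $\Delta(t^{\eps(a_s)})$ when $l$ is large. Thus $\eps$ has the required properties.

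\smallskip
(1) Take any $s_0$, take $\nu$ as above, and take $\nu':H\to\Z$ with $\nu'(a_{s_0})>0$. Put
$$
\eps_0=\nu+\Big(q\prod_{s\neq s_0}|\nu(a_s)|\Big)\nu'.
$$
For $s\neq s_0$, the integer $q\nu(a_s)$ divides $c$, and $\eps_0(a_s)=\nu(a_s)u$ for some $u\equiv1\pmod q$. Suppose $\zeta$ violates \eqref{eq:cyclotomic}. Then $\zeta^{q\nu(a_s)u}=1$, and so $(\zeta^c)^u=1$. Also $(\zeta^c)^q=1$. Hence $\zeta^c=1$, which contradicts $\Delta(1)\neq0$.

\smallskip
(2) If $q=1$, any $\eps_0$ with $\eps_0(a_{s_0})=1$ will do. Otherwise write $q=q_1\cdots q_r$, where $q_j$ is a power of $p_j$. Let $\{v_s\}$ be the standard basis of $\Z^G$, and let $U\subset\Z^G$ be the group of all vectors $(\eps(a_s))_{s\in G}$ with $\eps\in\Hom(H,\Z)$. Consider the finite $p_j$-group
$$
A_j=\Z^G/(U+q_j\Z^G).
$$
By hypothesis $\dim(A_j\otimes\F_{p_j})<|G|/r$, and the same inequality then holds for every subgroup of $A_j$. So any subset of $A_j$ contains fewer than $|G|/r$ elements that generate the same subgroup. We can therefore choose, in turn, subsets
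$$
S_j\subset G-(S_1\cup\dots\cup S_{j-1}),\qquad|S_j|<|G|/r,
$$
such that the subgroup of $A_j$ generated by $\{v_s\mid s\in S_j\}$ contains $v_s$ for all $s\notin S_1\cup\dots\cup S_{j-1}$.

These sets do not cover $G$. Choose $s_0$ outside all of them. In $A_j$ the element $v_{s_0}$ is a combination of the $v_s$ with $s\in S_j$. This means that there is $\eps_j:H\to\Z$ such that, modulo $q_j$,
$$
\eps_j(a_{s_0})\equiv1,\qquad\eps_j(a_s)\equiv0\quad\text{for }s\notin S_j\cup\{s_0\}.
$$
Choose $\eps_0$ congruent to $\eps_j$ modulo $q_j$ for every $j$. Since $a_{s_0}$ is primitive, we can alter $\eps_0$ by an element of $q\Hom(H,\Z)$ so that $\eps_0(a_{s_0})=1$.

Let $s\neq s_0$. Because the $S_j$ are disjoint, $\eps_0(a_s)$ is divisible by all but at most one of the $q_j$. So if $\zeta^q=1$, then the order of $\zeta^{\eps_0(a_s)}$ is $1$ or a prime power. No such root of unity is a root of $\Delta$, since $\Delta(1)=\pm1$. This proves \eqref{eq:cyclotomic} with $c=1$.
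\end{proof}

\section{Iterated Bing doubles of amphichiral knots}\label{sec:examples}

Let $R(K_1,K_2)$ be the knot obtained from $9_{46}$ by tying its two bands into $K_1$ and $K_2$, as in \cite[Example 4.3]{CHL}. It is algebraically slice. Its Alexander module is $P_1\oplus P_2$, where $P_i$ is generated by the meridian of the $i$-th band. One summand is $\Qt/(t-2)$ and the other is $\Qt/(2t-1)$. It is computed there that the first-order signatures for $P_1$ and $P_2$ are $\rho_0(K_2)$ and $\rho_0(K_1)$ respectively. Since $t^c-2$ is irreducible, the two summands remain simple and non-isomorphic in every complexity.

Theorem~\ref{thm:main}(1) and Example~\ref{ex:firstorder} now show that if $BD^n(R(K_1,K_2))$ is rationally $(n+1.5)$-solvable, then $\rho_0(K_1)=0$ or $\rho_0(K_2)=0$. This removes the exceptional value in \cite[Corollary 4.9]{CHL}. The next example satisfies all of the earlier necessary conditions recalled in Section~\ref{sec:intro}. A bar denotes the mirror image.

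\begin{ex}\label{ex:mirror}
Suppose $\rho_0(K_1)$ and $\rho_0(K_2)$ are nonzero and distinct, as they are for the two trefoils. Let $J=R(K_1,K_2)$ and $K=J\#\overline J$. Then $K$ is algebraically slice and $K^r=-K$, so $K\#K^r$ is slice. Since $K$ is amphichiral, its first-order signature for $P=0$ vanishes \cite[Proposition 4.5]{CHL}. We claim that $K$ is not $(1.5)$-unobstructed with any complexity. By Theorem~\ref{thm:main}(1), no $BD^n(K)$ is then slice, even in a rational homology ball.

Given a Lagrangian, choose a maximal submodule containing it, and let $f$ be the map to the injective hull of the simple quotient. Each of $J$ and $\overline J$ contributes one simple summand of each of the two types, and $f$ kills both summands of one type. By symmetry assume that this is the type of $P_1$. By additivity \cite[Lemma 2.4]{CHL}, $\rho(M_K,\phi_f)$ is the sum of a contribution from $J$ and one from $\overline J$. The first is $\rho_0(K_2)$ if $f$ is nonzero on the module of $J$, and is $\rho_0(J)=0$ otherwise. Reflection reverses the meridian and so interchanges the two types. Hence the second is $-\rho_0(K_1)$ if $f$ is nonzero on the module of $\overline J$, and is $0$ otherwise. Since $f\neq0$, the sum is $\rho_0(K_2)$, $-\rho_0(K_1)$ or $\rho_0(K_2)-\rho_0(K_1)$. None of these is zero.
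\end{ex}

The knots in the next theorem, and the idea of separating their two bands by a localization, are due to Cochran-Harvey-Leidy \cite{CHL3}, who used them to find $2$-torsion in the solvable filtration of knots. The conclusion about Bing doubles is what Corollary~\ref{cor:Bing} adds. These Bing doubles are slice in a rational homology ball, so complexity $1$ is essential here.

\begin{thm}\label{thm:torsion}
For each integer $h\geq2$ there is an $(h)$-solvable knot $K$, of concordance order two and slice in a rational homology ball, such that for every $n$ the link $BD^n(K)$ is $(n+h)$-solvable but not $(n+h+0.5)$-solvable.
\end{thm}

\begin{proof}
Let $J_0$ have Arf invariant zero and put $J_i=R(J_{i-1},J_{i-1})$. Let $\eta$ and $\eta'$ be the band meridians of the standard genus one Seifert surface of the figure-eight knot $4_1$. Let $K$ be the result of infecting the first summand of $4_1\#4_1$ by $J_{h-1}$ along $\eta$ and by $\overline J_{h-1}$ along $\eta'$. By \cite[Section 2]{CHL3}, $K$ is negative amphichiral and slice in a rational homology ball. By \cite[Lemma 6.4]{CHL}, $K$ is $(h)$-solvable and $BD^n(K)$ is $(n+h)$-solvable.

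Let $K_U$ be the knot obtained in the same way with the unknot in place of $J_0$, and choose $J_0$ with $|\rho_0(J_0)|>C_{M_{K_U}}$. We show that $K$ is not $(h+0.5)$-unobstructed. Corollary~\ref{cor:Bing} then gives the claim about $BD^n(K)$, and in particular $K$ is not slice.

For $1\leq i\leq h$, the exterior of $J_{h-1}$ in $M_K$ contains $2^{i-1}$ copies of the exterior of $J_{h-i}$, whose meridians lie in $\pi_1(M_K)^{(i)}$ (see \cite[Proposition 5.10]{CHL}). Suppose that the abelianization $\phi_0$ is $(h+0.5)$-unobstructed. For $1\leq i\leq h$ we construct successive lifts $\phi_i:\pi_1(M_K)\to\G_i$, such that $\phi_i$ is $(h+0.5-i)$-unobstructed and the meridian of one of these copies of the exterior of $J_{h-i}$ has nontrivial image $\gamma_i$. Note that $\G_i^{(i+1)}=1$.

The module $\A_0(K)$ is the orthogonal sum of two copies of the field $\Qt/(t^2-3t+1)$. The first copy is simple and its Blanchfield form is nonsingular, so it meets the given Lagrangian $P$ trivially. Let $I$ be the injective hull of $\A_0(K)/P$, and let $\phi_1$ be the resulting lift to $\G_1=I\rtimes\Z$. Then $\gamma_1=\phi_1(\eta)$ and $\gamma'=\phi_1(\eta')$ are nonzero elements of $I$. The Seifert matrix $\left(\begin{smallmatrix}1&0\\-1&-1\end{smallmatrix}\right)$ gives a relation $\eta'=\pm t^j(t-1)\eta$. In the field above, $t$ has norm $1$ and $t-1$ has norm $-1$, whereas nonzero rational numbers have positive norm. Hence no conjugate of $\gamma'$ is a rational multiple of $\gamma_1$ in the vector space $I$.

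Suppose $\phi_i$ has been constructed, where $1\leq i<h$, and let $P\subset\A=H_1(M_K;\Q\G_i)$ be its Lagrangian. If $i\geq2$, let $S=\{1\}$. If $i=1$, let $S$ be the multiplicative set generated by the elements $\delta-2$, where $\delta$ runs through the conjugates of $(\gamma')^{\pm1}$. This is a conjugation-invariant subset of the commutative group ring $\Q[I]$, so it is an Ore set in $\Q\G_1$. It is closed under the involution. Let $f$ be the map from $\A$ to the injective hull of
$$
\A/\{x\mid xs\in P\text{ for some }s\in S\},
$$
and set $\phi_{i+1}=(\phi_i)_f$.

We claim that $f$ is nonzero on the image of $\A_0(J_{h-i})$ coming from the chosen copy. Choose $x,y\in\A_0(J_{h-i})$ whose classical Blanchfield pairing is $1/(t-2)$. By Leidy's formula \cite[Theorem 3.3]{CHL}, the pairing of their images in $\A$ is obtained by substituting $\gamma_i$ for $t$. If $f$ killed both images then, since $P\subset P^\perp$, we would have
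$$
s(\gamma_i-2)^{-1}s'\in\Q\G_i\quad\text{for some }s,s'\in S.
$$
For $i\geq2$ this would make $\gamma_i-2$ a unit of $\Q\G_i$, and hence of $\Q[\gamma_i^{\pm1}]$, which it is not. For $i=1$ it would make $\gamma_1-2$ divide a finite product $\prod(\delta_j-2)$ in $\Q[I]$. But there is a linear map $\theta:I\to\Q$ with $\theta(\gamma_1)=1$ and $\theta(\delta_j)\neq1$ for all $j$. The character $2^\theta$ kills $\gamma_1-2$ and does not kill the product. This proves the claim.

The module $\A_0(J_{h-i})$ is generated by the meridians of two copies of the exterior of $J_{h-i-1}$. So one of these has nontrivial image under $\phi_{i+1}$, and the construction is complete.

Let $\Pi$ be the fundamental group of the exterior of $\overline J_{h-1}$ in $M_K$. When $i=1$, the image of $\A_0(\overline J_{h-1})$ is annihilated by $(\gamma'-2)((\gamma')^{-1}-2)\in S$. So $\phi_2$ kills $\Pi^{(1)}$. The kernel of $\G_h\to\G_2$ has derived length at most $h-2$, and therefore $\phi_h$ kills $\Pi^{(h-1)}$. In particular it kills the meridians of all the copies of the exterior of $\overline J_0$ inside that of $\overline J_{h-1}$.

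Now $K$ is obtained from $K_U$ by infections using $J_0$ and $\overline J_0$, along curves in the $h$-th derived subgroup. By \cite[Lemma 2.4]{CHL}, each infection changes the $\rho$-invariant by $\rho_0$ of the infecting knot if its meridian survives, and by zero otherwise. So for some system $\phi'$ and some integer $d\geq1$,
$$
\rho(M_K,\phi_h)=\rho(M_{K_U},\phi')+d\rho_0(J_0)\neq0 .
$$
This contradicts the fact that $\phi_h$ is $(0.5)$-unobstructed.
\end{proof}

\section{The COT $(n)$-solvable Filtration and Duality for Bordisms}\label{sec:filtration}

We recall what is needed from \cite[Sections 4, 7 and 8]{COT}, and then prove Proposition~\ref{prop:duality}. For a connected $4$-manifold $X$ with fundamental group $\pi$, let $\lambda_j$ be the equivariant intersection form on $H_2(X;\Q[\pi/\pi^{(j)}])$.

\begin{defn}\label{defn:family}
An \textbf{$(h)$-family of size $g$} in $X$ consists of classes
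$$
\ell_1,\dots,\ell_g\in H_2(X;\Q[\pi/\pi^{(\lceil h\rceil)}]),\qquad
d_1,\dots,d_g\in H_2(X;\Q[\pi/\pi^{(\lfloor h\rfloor)}])
$$
such that $\lambda_{\lceil h\rceil}(\ell_i,\ell_j)=0$ and $\lambda_{\lfloor h\rfloor}(\ell_i,d_j)=\delta_{ij}$. A link $L$ is \textbf{rationally $(h)$-solvable} if its zero surgery $M_L$ bounds a connected $4$-manifold $V$ such that $H_1(M_L;\Q)\to H_1(V;\Q)$ is an isomorphism and $V$ contains an $(h)$-family of size $b_2(V)/2$. Such a $V$ is a \textbf{rational $(h)$-solution}.
\end{defn}

An \textbf{$(h)$-solution} satisfies the integral versions of these conditions, together with spin and self-intersection conditions. A link that has one is \textbf{$(h)$-solvable}. Our proofs use only that an $(h)$-solution is a rational $(h)$-solution for which $H_1(M_L;\Z)\to H_1(V;\Z)$ is an isomorphism. The exterior of a set of slice disks in $B^4$ is an $(h)$-solution for every $h$, with $g=0$. In a rational homology ball it is a rational $(h)$-solution.

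\begin{lem}\label{lem:families}
\begin{enumerate}
\item If $X$ contains connected codimension zero submanifolds with disjoint interiors, each with an $(h)$-family, then these families together form an $(h)$-family in $X$.
\item Let $X'\to X$ be a connected regular cover of finite degree $d$ whose group $\pi'$ contains $\pi^{(n)}$. If $X$ contains an $(n+h)$-family of size $g$, then $X'$ contains an $(h)$-family of size $dg$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the naturality of the derived series and of intersection forms. For (2), note that $\pi^{(n+j)}\subset(\pi')^{(j)}$ for every $j$. Take the translates of the $\ell_i$ and $d_i$ by a set of coset representatives for $\pi'$ in $\pi$, and project them to the corresponding derived covers of $X'$. The intersection number of two such classes is found by keeping the terms of their intersection number over $\pi$ that lie in $\pi'$. This gives $0$ for any two translates of the $\ell_i$. For a translate of $\ell_i$ and a translate of $d_j$ it gives $\delta_{ij}$ if the representatives agree, and $0$ otherwise.
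\end{proof}

The following proof adapts those of \cite[Theorems 4.2 and 4.4]{COT}; compare \cite[Theorems 5.9 and 6.3]{CHL2}.

\begin{proof}[Proof of Proposition~\ref{prop:duality}]
Let $\{\ell_i,d_i\}$ be the $(h)$-family of size $g$ in Definition~\ref{defn:bordism}. Its intersection matrix has the block form $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, so it is invertible over any coefficient ring for which the classes are defined. Since $h\geq1$, they are defined over $\Q(t)$, and so they form a basis of $H_2(X;\Q(t))$.

\smallskip
(1) We may replace $\G$ by the image of $\psi$. The $\ell_i$ define classes in $H_2(X;\Q\G)$ with vanishing mutual intersections. Let $C_*$ be a finite free chain complex for $X$ over $\Q\G$. By Lemma~\ref{lem:Strebel}, the rank of $\partial_2$ over $\K$ exceeds its rank over $\Q(t)$ by some $\delta\geq0$. Since $H_0$ vanishes over both fields,
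$$
\dim H_1(X;\K)=\dim H_1(X;\Q(t))-\delta.
$$
So \eqref{eq:euler} gives $\dim H_2(X;\K)=2g-2\delta$.

Form $C'_*$ from $C_*$ by adjoining $g$ generators in degree $3$ whose boundaries represent the $\ell_i$. Over $\Q(t)$, its second homology has dimension $g$. On passing to $\K$, the rank of $\partial_2$ rises by $\delta$ and the rank of $\partial'_3$ does not drop. So the quotient of $H_2(X;\K)$ by the span of the $\ell_i$ has dimension at most $g-\delta$. The span therefore has dimension at least $g-\delta$.

The intersection form on $H_2(X;\K)$ is nonsingular, because $H_*(\partial X;\K)=0$. We have shown that it vanishes on a half-dimensional subspace. Hence $\sigma^{(2)}(X,\psi)=0$ and $\rho(\partial X,\psi)=-\sigma(X)$. The same argument applies to $\eps$, which proves (1).

\smallskip
(2) Let $\R$ be any localization of $\Q\G$, possibly $\Q\G$ itself, and let $\mathcal L_\R$ be the kernel of $H_1(\partial X;\R)\to H_1(X;\R)$. By flatness $\mathcal L_\R=\mathcal L_{\Q\G}\otimes\R$. Now all of the $\ell_i$ and $d_i$ are defined over $\Q\G$. By Lemma~\ref{lem:Strebel}, $\dim H_2(X;\K)\leq2g$, so they form a basis of $H_2(X;\K)$. We claim that
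\begin{equation}\label{eq:extends}
x\in\mathcal L_\R\iff\Theta x\text{ extends to a class in }H^1(X;\K/\R).
\end{equation}
If $\Theta x$ extends, then so does its Bockstein, which is the Poincar\'e dual of $x$. Hence $x\in\mathcal L_\R$. Conversely, suppose $x=\partial z$ with $z\in H_2(X,\partial X;\R)$. The intersection matrix of the family is invertible over $\R$. So, after subtracting from $z$ a combination of the $\ell_i$ and $d_i$, we may assume that $z$ has zero intersection with all of them. This does not change $\partial z$. The Poincar\'e dual of $z$ now vanishes in $H^2(X;\K)$, so it is the Bockstein of a class in $H^1(X;\K/\R)$. This class restricts to $\pm\Theta x$, because the Bockstein of $\partial X$ is an isomorphism. This proves \eqref{eq:extends}.

A class that extends over $X$ evaluates to zero on $\mathcal L_\R$. So \eqref{eq:extends} gives $\mathcal L_\R\subset\mathcal L_\R^\perp$. If $\R$ is a principal ideal domain, then the divisible module $\K/\R$ is injective, and
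$$
H^1(-;\K/\R)\cong\Hom_\R(H_1(-;\R),\K/\R).
$$
In that case every class that vanishes on $\mathcal L_\R$ extends over $X$, and \eqref{eq:extends} gives $\mathcal L_\R=\mathcal L_\R^\perp$. Thus $\mathcal L_{\Q\G}$ is a Lagrangian.
\end{proof}

\end{document}
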